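\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[FKPP with nonlinear advection in $\R^N$]{Front location and convergence to traveling waves for an FKPP model with nonlinear advection in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long time behavior of the solutions of $u_t+\chi(A(u))_{x_1}=\Delta u+u-A(u)$ with compactly supported initial data, in every dimension and for every $\chi\ge0$. When $\chi>1$ and $N\ge2$, a single solution is pulled in some directions, pushed in others, and pushmi-pullyu in between. We locate the front up to $o(1)$ by one formula, valid uniformly in the direction, and prove uniform convergence to planar traveling waves. In the pushed and pushmi-pullyu directions, even the constant term is explicit. The proof averages the solution along the advection, which turns the model into an equation of KPP type.
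\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and main question}
This paper concerns the equation
\begin{equation}\label{main}
u_t+\chi(A(u))_{x_1}=\Delta u+u-A(u)\quad\text{in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0,
\end{equation}
where $N\ge1$, $\chi\ge0$, and $A\in C^2([0,1])$ satisfies
\begin{equation}\label{A}
A(0)=A'(0)=0,\quad A(1)=1,\quad A'(1)>1,\quad A'\ge0,\quad A(u)<u\ \text{ on }(0,1).
\end{equation}
The choice $A(u)=u^2$ gives the Burgers-FKPP equation. Throughout, $u_0:\R^N\to[0,1]$ is measurable, compactly supported, and not almost everywhere zero. We write
\[
a=(\chi,0,\dots,0),\qquad \hat u_0(k)=\int e^{k\cdot x}u_0(x)\,dx .
\]

In one dimension, the front is pulled for $\chi<1$, pushmi-pullyu for $\chi=1$, and pushed for $\chi>1$. An, Henderson, and Ryzhik \cite{AHR1} established this trichotomy for $A(u)=u^2$. Patterson \cite{Pa} treats $\chi\le1$ and steep front-like data when $A(u)/u$ is increasing and convex, which is more restrictive than \eqref{A}. He finds the front up to $O(1)$ and obtains convergence in shape at the rate $1/t$.

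In higher dimensions, a planar front with normal $\nu$ feels only the component $a\cdot\nu$ of the advection. Hence, for $\chi>1$, the transition from pulled to pushed takes place \emph{along the front of one solution}. We ask where this front is, and whether the solution converges to traveling waves uniformly across the transition.

For $\nu\in\mathbb S^{N-1}$, set
\begin{equation}\label{params}
\beta=a\cdot\nu,\quad \lambda=\max\{1,\beta\},\quad c=\lambda+\frac1\lambda,\quad \omega=1-\frac1{\lambda^2},\quad \kappa=(1-\beta)_+,\quad p=\omega a+\frac{2\nu}{\lambda}.
\end{equation}
Note that $\kappa\omega=0$, $\kappa=1-\beta/\lambda$, and $p\cdot\nu=c$. Equation \eqref{main} has a traveling wave $U_\nu(\nu\cdot x-ct)$ that decreases from $1$ to $0$; see Appendix \ref{app.waves}. It is the wave of minimal speed \cite{HR,AHR2}. We fix its translate by
\begin{equation}\label{norm}
\int_\R e^{s/\lambda}A(U_\nu(s))\,ds=1 .
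\end{equation}

The spreading shape turns out to be the convex body
\[
W=\{x:\ |x-\sigma a|^2\le4(1-\sigma)\ \text{ for some }\sigma\in[0,1]\}.
\]
The maximum of $\nu\cdot x$ over $W$ is $c$. It is attained only at $p$, where a ball touches $\partial W$ from inside. Thus every $x\ne0$ can be written uniquely as $x=\rho\,p(\nu)$ with $\rho>0$, and $\rho(x)$ is the gauge of $W$. For $\chi\le1$, $W$ is the ball of radius $2$. For $\chi>1$, the part of the sphere in $\{x_1>2/\chi\}$ is replaced by a cap of the paraboloid
\[
x_1=\chi+\frac1\chi-\frac\chi4(x_2^2+\dots+x_N^2).
\]
Finally, let
\begin{equation}\label{Z}
Z(t,\nu)=\int_0^\infty \ell\,\exp\Big(-\kappa\ell-\frac{\chi^2(\ell-\omega t)^2}{4t}\Big)\,d\ell .
\end{equation}

\begin{theorem}\label{t.main}
There is a continuous function $K:\mathbb S^{N-1}\to(0,\infty)$, with
\begin{equation}\label{K}
K(\nu)=\beta\,\hat u_0(\nu/\beta)\qquad\text{whenever }\beta\ge1,
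\end{equation}
such that the following holds. If
\begin{equation}\label{m}
m(t,\nu)=\lambda\log\frac{K(\nu)\,Z(t,\nu)}{t\,(4\pi t)^{N/2}},
\end{equation}
then
\[
\lim_{t\to\infty}\ \sup_{\nu\in\mathbb S^{N-1},\ \rho\ge0}\ \Big|u(t,\rho\,p(\nu))-U_\nu\big(c(\rho-t)-m(t,\nu)\big)\Big|=0 .
\]
\end{theorem}

The supremum is over all of $\R^N$, and $m$ is the normal displacement of the front from $t\,\partial W$. No steepness, monotonicity, or symmetry is required of $u_0$. We do not prove a rate of convergence, so the $1/t$ estimate of \cite{Pa} is not contained in Theorem \ref{t.main}.

\subsection{The effect of the direction}
Formula \eqref{m} contains three logarithmic delays and the crossover between them.

\begin{corollary}\label{c.regimes}
As $t\to\infty$, the following hold up to an error $o(1)$.
\begin{enumerate}[(i)]
\item (Pulled.) If $\beta<1$, then
\[
m=-\frac{N+2}2\log t+\log\frac{K(\nu)}{\kappa^2(4\pi)^{N/2}}.
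\]
\item (Pushmi-pullyu.) If $\beta=1$, then
\[
m=-\frac N2\log t+\log\frac{2\hat u_0(\nu)}{\chi^2(4\pi)^{N/2}}.
\]
\item (Pushed.) If $\beta>1$, then
\[
m=-\frac{(N-1)\beta}2\log t+\beta\log\frac{(\beta-\beta^{-1})\,\hat u_0(\nu/\beta)}{\chi\,(4\pi)^{(N-1)/2}}.
\]
\item (Crossover.) If $\nu$ depends on $t$ and $\beta=1+\theta/\sqrt t$ with $\theta$ bounded, then
\[
m=-\frac N2\log t+\log\bigg(\frac{\hat u_0(\nu)}{(4\pi)^{N/2}}\int_0^\infty\ell\,e^{-\theta_-\ell-\chi^2(\ell-2\theta_+)^2/4}\,d\ell\bigg).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In the first three cases, $Z\to\kappa^{-2}$, $Z=2t/\chi^2$, and $Z\sim\omega t\sqrt{4\pi t}/\chi$, respectively. In the last, replace $\ell$ by $\sqrt t\,\ell$ in \eqref{Z}, and use that $\omega\sqrt t=2\theta_++o(1)$ and that $K$ is continuous.
\end{proof}

The coefficient of the logarithm therefore jumps twice at the rim of the cap, from $(N+2)/2$ to $N/2$ to $(N-1)/2$. For $\chi>1$, the jumps are resolved in an angular window of width $t^{-1/2}$. On the cap, the delay measured along the $x_1$-axis has the constant coefficient $(N-1)\chi/2$. It grows with the advection, whereas the coefficient $(N-1)/c$ of an isotropic pushed front \cite{Uc} decreases with the speed.

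Let us place this among earlier results. The delay $\frac32\log t$ for the Fisher-KPP equation is due to Bramson \cite{Br}. For its pushmi-pullyu counterpart $\frac12\log t$, see \cite{AHR1,AHR2,Gi}. In $\R^N$ and without advection, G\"artner \cite{Ga} found the coefficient $(N+2)/2$; see also \cite{Du}. Roquejoffre, Rossi, and Roussier-Michon \cite{RRR} improved the precision to $o(1)$, and their theorem corresponds to the case $\chi=0$ here. Direction-dependent delays are known for KPP equations in periodic media \cite{Sh} and on lattices \cite{Hu}, where every direction is pulled. Derrida \cite{De} computed a crossover between the pulled and pushed shifts in a solvable one-dimensional model, as a parameter of the equation varies. To our knowledge, Theorem \ref{t.main} is the first sharp description of a multidimensional front with nonlinear advection, and the first of a front on which all three regimes occur.

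\subsection{The upstream average}
Our main object is
\begin{equation}\label{phi}
\phi(t,x)=\int_0^\infty e^{-\ell}\,u(t,x-\ell a)\,d\ell .
\end{equation}
Integration by parts gives $u=\phi+a\cdot\nabla\phi$. Since \eqref{main} reads $u_t-\Delta u-u=-(1+a\cdot\nabla)A(u)$, averaging yields
\begin{equation}\label{phieq}
\phi_t=\Delta\phi+\phi-A(u),\qquad u=\phi+a\cdot\nabla\phi,\qquad 0\le\phi\le1 .
\end{equation}
Thus $\phi$ is a subsolution of the linearized equation, however large $\chi$ is. The price is that $\phi(0,\cdot)$ has an exponential tail along the ray $\R_+a$. In the pushed directions, it is this tail that pulls the front of $\phi$.

To see its effect, let $G$ be the heat kernel and $\Gamma=e^tG$. Expanding the square gives
\begin{equation}\label{star}
e^{-\ell}\,\Gamma(t,tp+\xi-\ell a-\zeta)=\frac{e^{-\nu\cdot(\xi-\zeta)/\lambda}}{(4\pi t)^{N/2}}\exp\Big(-\kappa\ell-\frac{|\xi-\zeta-(\ell-\omega t)a|^2}{4t}\Big).
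\end{equation}
This is the origin of the exponential in \eqref{Z}. The averaged traveling wave is
\[
\Phi_\nu(s)=\int_0^\infty e^{-\ell}U_\nu(s-\beta\ell)\,d\ell .
\]
By Lemma \ref{l.waves}, uniformly in $\nu$,
\begin{equation}\label{tail}
e^{s/\lambda}\Phi_\nu(s)=\big(1+O(1/s)\big)F(s)\quad\text{as }s\to\infty,\qquad\text{where } F(s)=\int_0^se^{-\mu\sigma}d\sigma,\quad \mu=\lambda-\frac1\lambda .
\end{equation}
The main ingredient of Theorem \ref{t.main} is that $\phi$ matches this tail slightly ahead of the front.

\begin{theorem}\label{t.edge}
Let $L=\log^2T$. There is a continuous positive function $K$ satisfying \eqref{K} such that, as $T\to\infty$,
\[
e^{L/\lambda}\phi(t,tp+\xi)=(1+o(1))\,F(L)\,e^{m(T,\nu)/\lambda},
\]
uniformly for $\nu\in\mathbb S^{N-1}$ and
\begin{equation}\label{range}
T-L^4\le t\le T,\qquad \nu\cdot\xi=L,\qquad |\xi|\le2L^6 .
\end{equation}
\end{theorem}

The average \eqref{phi} is related to the conservation of $\int e^{k\cdot x-(1+|k|^2)t}u\,dx$ for $a\cdot k=1$. In one dimension this conservation law, together with a weighted Hopf-Cole transform, plays a central role in \cite{AHR1,AHR2}. The average relies on the same function $A$ appearing in the flux and in the reaction, and we make no claim about general fluxes.

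\subsection{Key elements of the proof}

\subsubsection{Two moving walls}
We follow the idea, developed in \cite{Br,HNRR,NRR}, of replacing the nonlinearity by a Dirichlet condition and then matching with a traveling wave. For $\phi$, two \emph{planar} walls suffice. They move with speed $c$ and lie $O(\log T)$ behind and ahead of the tangent plane to $t\,\partial W$. The resulting bounds agree at the distance $L\gg\log T$.

When $\kappa\le1/L$, most of the weighted initial mass of $\phi$ lies far from both walls. We can then start the Dirichlet problems at time $0$, which is why \eqref{K} is explicit. When $\kappa\ge1/L$, we start them at time $\sqrt T$ and use a first moment of $\phi$, an analogue of the derivative martingale of \cite{LS}. The two ranges meet at $\kappa=1/L$, and this gives the continuity of $K$.

\subsubsection{A thin box}
To pass from the leading edge to the front, we compare $\phi$ with $\Phi_\nu$ in a box whose sides are powers of $L$. The difference solves a linear equation with a drift that we do not know precisely. We show that the drift cannot trap the difference, uniformly across the transition, so that only the data from Theorem \ref{t.edge} matter.

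\subsection{Organization of the paper}
Section \ref{s.conv} deduces Theorem \ref{t.main} from Theorem \ref{t.edge}. Section \ref{s.edge} proves Theorem \ref{t.edge}, apart from the estimate in the pulled directions, which is the subject of Section \ref{s.pulled}. The appendices collect facts about the traveling waves and a priori bounds.

\subsection{Notation}
We always write $L=\log^2T$ with $T$ large. The constant $C$ depends only on $N$, $\chi$, $A$, and $u_0$. In particular, $C$ and all $o(1)$ terms are uniform in $\nu$. A quantity is \emph{negligible} if it is $O(T^{-n})$ for every $n$. Given $\nu$, we use the coordinates
\[
x=tp+\xi,\qquad s=\nu\cdot\xi=\nu\cdot x-ct,\qquad \xi'=\xi-s\nu .
\]

Two elementary facts are used often. First, $1/C\le Z\le Ct^{3/2}$ for $t\ge2$. For the lower bound, integrate over $[\omega t,\omega t+1]$. For the upper bound, note that either $\kappa\ge1/2$ or $\chi\ge1/2$. Hence $|m(t,\nu)|\le C\log t$. Second, if $f$ is concave and increasing on $[0,\infty)$ with $f(0)=0$, then
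\begin{equation}\label{concave}
|f(s')-f(s)|\le f(s)\,\frac{|s'-s|}{s}\qquad\text{for }s>0,\ s'\ge0 .
\end{equation}
This applies to $F$ and to $1-e^{-s}$.

\section{Convergence to traveling waves}\label{s.conv}

In this section we assume Theorem \ref{t.edge}. The key step is convergence near the front.

\begin{proposition}\label{p.local}
As $T\to\infty$,
\[
u(T,Tp+\xi)-U_\nu(\nu\cdot\xi-m(T,\nu))\to0,
\]
uniformly for $\nu\in\mathbb S^{N-1}$, $|\nu\cdot\xi|\le L/3$, and $|\xi|\le L^2$.
\end{proposition}

We first show that this gives the main theorem.

\begin{proof}[Proof of Theorem \ref{t.main}]
At time $T$ and $x=\rho p$, we have $s=c(\rho-T)$ and $|\xi|\le C|s|$. Proposition \ref{p.local} covers $|s|\le L/3$. For $s\ge L/3$, both $u$ and $U_\nu(s-m)$ tend to $0$, by Lemmas \ref{l.apriori} and \ref{l.waves}. For $s\le-L/3$, we have $U_\nu(s-m)\to1$. It remains to show that $u(T,x)\to1$ uniformly for $\rho(x)\le T-2\log^{3/2}T$.

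Choose $R$ so that the principal Dirichlet eigenvalue of $-\Delta$ in $B_R$ is $1/2$. Let $\psi$ be the eigenfunction, with $\psi(0)=\max\psi=1$. Since $A(u)\le Cu^2$ and $A'(u)\le Cu$, the function $\eps\psi$ is a stationary subsolution of \eqref{main} for all small $\eps$. Hence, if $u(t_1,\cdot)\ge\eps$ on $B_R(x)$, then $u(t,x)\ge\eps$ for all $t\ge t_1$.

If $\rho=\rho(x)$ is large, Proposition \ref{p.local} at time $t_1=\rho+\log^{3/2}\rho$ gives $u(t_1,\cdot)\ge1/2$ on $B_R(x)$. For the remaining bounded set of $x$, take $t_1=1$ and decrease $\eps$. Therefore, for large $t$,
\[
u(t,x)\ge\eps\qquad\text{whenever }\rho(x)\le t-\log^{3/2}t .
\]
Now let $T_n\to\infty$ and $\rho(x_n)\le T_n-2\log^{3/2}T_n$. The gauge $\rho$ is Lipschitz. So a subsequence of $u(T_n+\cdot,x_n+\cdot)$ converges to an entire solution with values in $[\eps,1]$. Comparison with solutions of $\dot u=u-A(u)$ shows that this limit is $1$.
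\end{proof}

\subsection{Comparison in a thin box: proof of Proposition \ref{p.local}}
Fix $\delta\in(0,1)$ and a sign $\pm$. Write $m=m(T,\nu)$ and $U=U_\nu(s-m\mp\delta)$. In the box
\[
Q=\{T-L^4\le t\le T,\ \ |s|\le L,\ \ |\xi'|\le L^6\},
\]
consider
\[
E(t,\xi)=\pm e^{s/\lambda}\big(\phi(t,tp+\xi)-\Phi_\nu(s-m\mp\delta)\big).
\]
Both terms in the parentheses solve \eqref{phieq}. Subtracting their equations and using \eqref{params}, we find
\begin{equation}\label{P}
\mathcal PE:=E_t-\Delta E-(\omega-\alpha)\,a\cdot\nabla E+\kappa\alpha E=0,\qquad \alpha=\int_0^1A'\big(\sigma u+(1-\sigma)U\big)\,d\sigma\in[0,C].
\end{equation}
The next lemma says that the drift in \eqref{P} has no trap.

\begin{lemma}\label{l.barrier}
For large $T$, there is $g\in C^2([-L,L])$ with $1\le g\le CL^2$ such that
\[
g''(s)+(\omega-\alpha)\beta g'(s)-\kappa\alpha g(s)\le-1\qquad\text{in }Q .
\]
\end{lemma}

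\begin{proof}[Proof of Proposition \ref{p.local}]
Let $q(\xi')=\exp\sqrt{1+L^{-6}|\xi'|^2}$, so that $|\nabla q|+|\Delta q|\le CL^{-3}q$. Define
\[
\bar E=e^{-L/\lambda}+\exp\Big(L-\frac{t-T+L^4}{C_1L^2}\Big)\,g(s)\,q(\xi').
\]
Positive constants are supersolutions of \eqref{P}. By Lemma \ref{l.barrier}, $\mathcal P$ applied to the second term of $\bar E$ is bounded below by a positive multiple of
\[
1-\frac{g}{C_1L^2}-\frac{Cg}{L^3}.
\]
Thus $\mathcal P\bar E\ge0$ once $C_1$ is fixed large and $T$ is large.

We check the parabolic boundary of $Q$. Since $\phi,\Phi_\nu\in[0,1]$, we have $|E|\le e^{s/\lambda}$. This gives $E\le\bar E$ at $t=T-L^4$ and at $s=-L$. It also does so at $|\xi'|=L^6$, where $q\ge e^{L^3}$. At $s=L$, we use \eqref{tail}, \eqref{concave}, and $|m|=o(L)$ to get
\[
e^{L/\lambda}\Phi_\nu(L-m\mp\delta)=(1+o(1))\,F(L)\,e^{(m\pm\delta)/\lambda}.
\]
By Theorem \ref{t.edge}, $E\le0$ there for large $T$.

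The maximum principle now yields $E\le\bar E$ in $Q$. At $t=T$ and $|\xi'|\le L^3$, we have $\bar E\le2e^{-L/\lambda}$. Hence, if also $|s|\le L/2$,
\[
\pm\big(\phi(T,Tp+\xi)-\Phi_\nu(s-m\mp\delta)\big)\le2e^{-L/(2\lambda)} .
\]
As $|\Phi_\nu'|\le C$ and $\delta$ is arbitrary, the difference $d=\phi(T,Tp+\xi)-\Phi_\nu(s-m)$ tends to $0$ uniformly on this set. Its second derivatives are bounded, so $\nabla d\to0$ at distance at least $1$ from the boundary of the set. Finally, $u-U_\nu(s-m)=d+a\cdot\nabla d$.
\end{proof}

\subsection{The barrier: proof of Lemma \ref{l.barrier}}
\begin{proof}
Suppose first that $4\chi\omega L\le1$, which includes the case $\beta\le1$. Take $g=5L^2-(L-s)^2$. Then $g''=-2$, $0\le g'\le4L$, and $\omega\beta g'\le1$. It suffices to check that $\beta g'+\kappa g\ge0$. This is clear if $\beta\ge0$. If $\beta<0$, it follows from $\kappa\ge|\beta|$ and $g\ge L^2\ge g'$.

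Suppose next that $4\chi\omega L>1$. Then $1<\beta\le\chi$ and $\kappa=0$. We claim that, in $Q$,
\begin{equation}\label{drift}
\alpha\ge\omega\ \text{ for }s\le s_-:=m-C,\qquad\quad \alpha\le\omega\ \text{ for }s\ge s_+:=m+C\log(2/\omega).
\end{equation}
The coefficient $\alpha$ is a continuous function of $(u,U)\in[0,1]^2$. By \eqref{A}, it is at least $1$ when $U=1$. So $\alpha\ge1-\chi^{-2}\ge\omega$ when $U$ is close to $1$, which gives the first inequality.

For the second, \eqref{phieq} gives $\phi(t)\le\Gamma(t)*\phi(0)$. Integrating \eqref{star} in $\ell$ and $\zeta$, we obtain
\[
\phi\le CT^{-(N-1)/2}e^{-s/\lambda}\qquad\text{in }Q.
\]
Restricting \eqref{Z} to $[\omega T,\omega T+\sqrt T]$ shows that $Z(T,\nu)\ge\omega T^{3/2}/C$. Hence $e^{m/\lambda}\ge\omega T^{-(N-1)/2}/C$, and $\phi\le C\omega^{-1}e^{-(s-m)/\lambda}$. By Lemmas \ref{l.apriori} and \ref{l.waves}, for $s\ge m$,
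\[
\alpha\le C(u+U)\le C\sqrt\phi+CU\le C\omega^{-1/2}e^{-(s-m)/(2\lambda)} .
\]
This proves \eqref{drift}. Note that $|s_\pm|\le C\log T<L$.

Let $\vartheta:\R\to[0,1]$ be continuous, with $\vartheta=0$ on $(-\infty,s_--1]$ and $\vartheta=1$ on $[s_-,\infty)$. Define $g$ by
\[
g''=-1-\chi\omega\,\vartheta\,(g')_+,\qquad g'(s_+)=0,\qquad \min_{[-L,L]}g=1 .
\]
Then $g'\ge0$ to the left of $s_+$ and $g'\le0$ to the right. By \eqref{drift}, $(\omega-\alpha)\beta g'\le\chi\omega\vartheta(g')_+$, which is the required inequality. Moreover,
\[
|g'|\le2L\exp\big(\chi\omega(s_+-s_-+1)\big)\le CL,
\]
because $\omega\log(2/\omega)$ is bounded. Thus $g\le CL^2$.
\end{proof}

\section{The leading edge}\label{s.edge}

Theorem \ref{t.edge} follows from two lemmas. In both, $(t,\xi)$ satisfies \eqref{range}. The first covers the pushed and pushmi-pullyu directions, and the pulled directions that are close to them.

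\begin{lemma}\label{l.near}
Uniformly in the directions with $\kappa\le1/L$,
\[
e^{L/\lambda}\phi(t,tp+\xi)=(1+o(1))\,F(L)\,\frac{\beta\,\hat u_0(\nu/\lambda)\,Z(T,\nu)}{T(4\pi T)^{N/2}} .
\]
\end{lemma}

\begin{lemma}\label{l.pulled}
There is a continuous function $D_\infty>0$ on $\{\nu:\beta<1\}$ such that, uniformly in the directions with $\kappa\ge1/L$,
\[
e^{L}\phi(t,tp+\xi)=\frac{L}{T(4\pi T)^{N/2}}\Big[(1+o(1))D_\infty(\nu)+o(1)\Big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.edge}]
Define $K$ by \eqref{K} for $\beta\ge1$, and by $K=\kappa^2D_\infty$ for $\beta<1$. If $\kappa\ge1/L$, then $\lambda=1$, $F(L)=L$, and
\begin{equation}\label{Zpulled}
\kappa^2Z(T,\nu)=\int_0^\infty\sigma\,e^{-\sigma-\chi^2\sigma^2/(4\kappa^2T)}\,d\sigma=1+o(1).
\end{equation}
Given a direction with small $\kappa>0$, choose $T$ so that $L=1/\kappa$. Both lemmas apply at $t=T$ and $\xi=L\nu$. Comparing them and using \eqref{Zpulled}, we find
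\[
\kappa^2D_\infty(\nu)-\hat u_0(\nu)\to0\qquad\text{as }\kappa\to0^+ .
\]
So $K$ is continuous and positive on the whole sphere.

For $\kappa\le1/L$, it follows that $K=(1+o(1))\beta\hat u_0(\nu/\lambda)$, and Lemma \ref{l.near} gives the result. For $\kappa\ge1/L$, we have $D_\infty=K/\kappa^2\ge1/C$, and the result follows from Lemma \ref{l.pulled} and \eqref{Zpulled}.
\end{proof}

\subsection{Two Dirichlet problems}
By the method of images, the Green function of $\partial_t-\Delta-1$ in the moving half-space $\{s>h\}$ is
\[
P_h(t,x;t_0,z)=\Gamma(t-t_0,x-z)\Big(1-\exp\Big(-\frac{(s-h)(y-h)_+}{t-t_0}\Big)\Big),\qquad y=\nu\cdot z-ct_0 .
\]
Set
\[
I_h=e^{s/\lambda}\int P_h(t,x;t_0,z)\,\phi(t_0,z)\,dz .
\]

\begin{lemma}\label{l.walls}
Let $H=C_2\log T$, with $C_2$ a large constant. For $0\le t_0<t\le T$ and $s\ge H$,
\[
I_H-T^{-N-2}\le e^{s/\lambda}\phi(t,x)\le I_{-H}+T^{-N-2}.
\]
\end{lemma}

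\begin{proof}
The function $e^{-s/\lambda}$ solves the linear equation, since $c/\lambda=1+\lambda^{-2}$.

In $\{s>-H\}$, the function $\phi-e^{-s/\lambda}I_{-H}$ is a bounded subsolution of the linear equation. It vanishes at time $t_0$ and is at most $1$ on the wall. Hence it is at most $e^{-(s+H)/\lambda}$.

In $\{s>H\}$, Lemma \ref{l.apriori} gives $A(u)\le Ce^{-2\lambda s}\le Ce^{-H}e^{-s/\lambda}$. Since $\phi\ge0$ on the wall, comparison yields
\[
e^{-s/\lambda}I_H-\phi\le C(t-t_0)e^{-H}e^{-s/\lambda}.
\]
As $\lambda\le\max\{1,\chi\}$, both errors are small enough when $C_2$ is large.
\end{proof}

\subsection{The pushed and pushmi-pullyu directions: proof of Lemma \ref{l.near}}
\begin{proof}
Here $\chi\ge\beta\ge1/2$. Restricting \eqref{Z} to $[\omega T,\omega T+L]$ shows that
\begin{equation}\label{Zlower}
Z(T,\nu)\ge L^2/C .
\end{equation}
Since $F(L)\ge1/C$, the errors in Lemma \ref{l.walls} are of lower order than the claimed main term. It therefore suffices to compute $I_h$ for $t_0=0$ and $h=\pm H$. By \eqref{phi} and \eqref{star},
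\[
I_h=\frac1{(4\pi t)^{N/2}}\int u_0(\zeta)\,e^{\nu\cdot\zeta/\lambda}\int_0^\infty\exp\Big(-\kappa\ell-\frac{|\xi-\zeta-(\ell-\omega t)a|^2}{4t}\Big)\,\Theta\ d\ell\,d\zeta,
\]
where
\[
\Theta=1-\exp\Big(-\frac{(L-h)(\beta\ell+\nu\cdot\zeta-h)_+}{t}\Big).
\]

The region $|\ell-\omega T|>L\sqrt T$ contributes negligibly to $I_h$ and to $Z$, so we discard it. In the remaining region, \eqref{range} and the boundedness of $\zeta$ give
\[
\frac{|\xi-\zeta-(\ell-\omega t)a|^2}{4t}=\frac{\chi^2(\ell-\omega T)^2}{4T}+o(1).
\]
Also $\beta\ell/T=\mu+O(L/\sqrt T)$ there, because $\beta\omega=\mu$.

If $\ell\ge L^{3/4}$, then $H=o(\ell)$, and \eqref{concave} yields
\[
\Theta=(1+o(1))\big(1-e^{-L\beta\ell/T}\big)=(1+o(1))\frac{\beta\ell}{T}\int_0^Le^{-\sigma\beta\ell/T}d\sigma=(1+o(1))\frac{\beta\ell}TF(L).
\]
Values $\ell\le L^{3/4}$ occur only if $\mu=O(L/\sqrt T)$, in which case $F(L)\sim L$. For such $\ell$, both $\Theta$ and $\beta\ell F(L)/T$ are at most $CL^{7/4}/T$. These values thus contribute $O(L^{5/2}/T)$ to the inner integral, which is $o(F(L)Z/T)$ by \eqref{Zlower}.

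The inner integral is therefore $(1+o(1))\beta F(L)Z(T,\nu)/T$, uniformly for $\zeta$ in the support of $u_0$. Integrating in $\zeta$ completes the proof.
\end{proof}

\section{The pulled directions}\label{s.pulled}

Let $\beta<1$, so that $\lambda=1$, $c=2$, and $p=2\nu$. With $y=\nu\cdot\zeta$, define
\[
\varphi(t,\zeta)=e^y\phi(t,2t\nu+\zeta),\qquad S(t,\zeta)=e^yA(u(t,2t\nu+\zeta))\ge0 .
\]
By \eqref{phieq} and \eqref{phi},
\begin{equation}\label{varphi}
\varphi_t=\Delta\varphi-S,\qquad \varphi(0,\zeta)=\int_0^\infty e^{-\kappa\ell}\,v_0(\zeta-\ell a)\,d\ell,\qquad v_0=e^yu_0 .
\end{equation}
In particular, $\varphi(t)\le G(t)*\varphi(0)$. We track the mass and the first moment,
\[
M(t)=\int\varphi\,d\zeta,\qquad D(t)=\int y\,\varphi\,d\zeta .
\]

\begin{lemma}\label{l.moment}
The limit $D_\infty(\nu)=\lim_{t\to\infty}D(t)$ exists, and it is positive and continuous on $\{\beta<1\}$. For $t\ge2$,
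\begin{equation}\label{moment}
|D(t)-D_\infty|+\int(\log t+y_-)\,\varphi(t,\zeta)\,d\zeta\le\frac{C\log^2t}{\kappa^2\sqrt t}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.pulled}]
Apply Lemma \ref{l.walls} with $t_0=\sqrt T$. For $h=\pm H$,
\[
I_h=\int G(t-t_0,\xi-\zeta)\Big(1-\exp\Big(-\frac{(L-h)(y-h)_+}{t-t_0}\Big)\Big)\varphi(t_0,\zeta)\,d\zeta .
\]
Since $\kappa\ge1/L$ and $\varphi(t_0)\le G(t_0)*\varphi(0)$, the integral of $(1+|y|)\varphi(t_0)$ over $\{|\zeta|>T^{1/3}\}$ is negligible. For $|\zeta|\le T^{1/3}$, the factor multiplying $\varphi$ in $I_h$ equals
\[
(1+o(1))\,\frac{L\,(y-h)_+}{T(4\pi T)^{N/2}} .
\]
Finally, $|(y-h)_+-y|\le H+y_-$, so \eqref{moment} gives
\[
\int(y-h)_+\,\varphi(t_0,\zeta)\,d\zeta=D_\infty+O(L^3T^{-1/4}).\qedhere
\]
\end{proof}

\subsection{The first moment: proof of Lemma \ref{l.moment}}
\begin{proof}
We begin with the tails. By Lemma \ref{l.apriori}, for times in $[0,2t]$,
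\[
\varphi+S\le Ce^{y}\,b\quad\text{for }y\le0,\qquad S\le Ce^{-y/2}\sqrt b\quad\text{for }y\ge0,
\]
where $b=\min\{1,e^{-\eps(|\zeta|-Ct)}\}$. Let $r=C_3\log t$ with $C_3$ large. Then, for those times,
\begin{equation}\label{tails}
\int_{y<-r}(1+|y|)\,\varphi\,d\zeta+\int_{|y|>r}(1+|y|)\,S\,d\zeta\le Ct^{-3}.
\end{equation}

Next we bound the mass. Test \eqref{varphi} against
\[
\Xi(t',y)=\operatorname{erf}\Big(\frac{y+r}{2\sqrt{t-t'}}\Big),
\]
which solves the backward heat equation. It has the sign of $y+r$, and it satisfies $|\Xi|\le1$ and $|\Xi(0,y)|\le|y+r|/\sqrt t$. Hence
\[
\int\operatorname{sgn}(y+r)\,\varphi(t)\,d\zeta\le\frac1{\sqrt t}\int|y+r|\,\varphi(0)\,d\zeta+\int_0^t\int_{y<-r}S\,d\zeta\,dt' .
\]
By \eqref{varphi}, $\int(1+|y|)\varphi(0)\le C\kappa^{-2}$. Together with \eqref{tails}, this gives
\[
M(t)\le C\kappa^{-2}t^{-1/2}\log t .
\]
Since $\int y_-\varphi\le rM+Ct^{-3}$, the integral in \eqref{moment} obeys the stated bound.

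Now $M'=-\int S$ and $D'=-\int yS$. By \eqref{tails},
\[
\int_t^{2t}|D'|\,dt'\le rM(t)+Ct^{-2}.
\]
Summing over dyadic intervals shows that $D_\infty$ exists and proves \eqref{moment}. For fixed $t$, $D(t)$ is continuous in $\nu$ on $\{\beta<1\}$, and the convergence is locally uniform there. So $D_\infty$ is continuous.

It remains to prove positivity, for which we fix $\nu$. Let $\psi(y)=y-4(1-e^{-y/4})$ for $y\ge0$, and $\psi=0$ for $y\le0$. Put $J=\int\psi\varphi>0$. Since $|\psi-y|\le4+y_-$, \eqref{moment} shows that $J\to D_\infty$.

We have $\varphi\le C\kappa^{-1}t^{-N/2}$ and $u\le C\sqrt\phi$. Hence $u\le\eta(t)e^{-y/2}$ with $\eta(t)\to0$. Moreover, $e^yu=\kappa\varphi+a\cdot\nabla\varphi$ and $S\le Ce^yu^2$. Integrating by parts,
\[
\int\psi S\le C\eta(t)\int\psi e^{-y/2}\,(\kappa\varphi+a\cdot\nabla\varphi)=C\eta(t)\int\varphi\,(\kappa-\beta\partial_y)\big(\psi e^{-y/2}\big)\le C\eta(t)\int\psi''\varphi .
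\]
The last step uses that $\psi''=\frac14e^{-y/4}$ for $y>0$. Therefore $J'=\int\psi''\varphi-\int\psi S\ge0$ for large $t$, and $D_\infty>0$.
\end{proof}

\appendix

\section{Asymptotics for the traveling waves}\label{app.waves}

The profile $U=U_\nu$ must solve
\begin{equation}\label{TW}
U''+(c-\beta A'(U))U'+U-A(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .
\end{equation}

\begin{lemma}\label{l.waves}
Problem \eqref{TW} has a decreasing solution $U_\nu$ satisfying \eqref{norm}. Uniformly in $\nu$, we have $|U_\nu'|+|U_\nu''|\le C$, $U_\nu(s)\le Ce^{-3s/4}$, and $U_\nu(s)\to1$ as $s\to-\infty$, and \eqref{tail} holds.
\end{lemma}

\begin{proof}
Write $f(U)=U-A(U)$. For $\beta\ge1$, the solution of $U'=-\beta f(U)$ solves \eqref{TW}.

For $\beta<1$, we have $c=2$, and $w=-U'$ satisfies $dw/dU=2-\beta A'-f/w$. On the curve $w=f$, this is $1-\beta A'\ge f'$. On $w=0$, we have $w'=f>0$. So the region $\{0<w\le f(U)\}$ is forward invariant. The unstable manifold of the saddle $(1,0)$ has slope $-\gamma$, where $\gamma>0$ solves
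\[
\gamma^2+(2-\beta A'(1))\gamma=A'(1)-1 .
\]
This root increases with $\beta$ and equals $-f'(1)$ at $\beta=1$. Hence the unstable manifold enters the region, and it converges to the origin.

Normalize for the moment by $U(0)=1/2$. Being unstable manifolds, the waves depend continuously on $\beta\in[-\chi,\chi]$. For $\beta\le1$, the linearization at the origin has the double eigenvalue $-1$, independently of $\beta$. For $\beta\ge1$, the waves are rescalings of one profile that decays like $e^{-s}$. Compactness in $\beta$ gives the uniform bounds and the uniform limit at $-\infty$. The integral in \eqref{norm} is then positive and continuous in $\beta$, so \eqref{norm} is achieved by a bounded shift.

The average $\Phi_\nu$ is a bounded solution of $\Phi''+c\Phi'+\Phi=A(U_\nu)$. The characteristic roots are $-\lambda$ and $-1/\lambda$, so no nonzero homogeneous solution is bounded at $-\infty$. Therefore
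\[
e^{s/\lambda}\Phi_\nu(s)=\int_\R F\big((s-\sigma)_+\big)\,e^{\sigma/\lambda}A(U_\nu(\sigma))\,d\sigma .
\]
By \eqref{norm}, $e^{\sigma/\lambda}A(U_\nu(\sigma))\,d\sigma$ is a probability measure, and its first absolute moment is bounded uniformly in $\nu$. By \eqref{concave}, $|F((s-\sigma)_+)-F(s)|\le F(s)|\sigma|/s$. This proves \eqref{tail}.
\end{proof}

\section{A priori bounds}

\begin{lemma}\label{l.apriori}
There is $\eps>0$ such that, for all $t\ge0$, $x\in\R^N$, and $\nu\in\mathbb S^{N-1}$,
\[
u\le Ce^{-\lambda(\nu\cdot x-ct)},\qquad u+\phi\le C\min\{1,e^{-\eps(|x|-Ct)}\}.
\]
For $t\ge1$, the first and second spatial derivatives of $u$ and $\phi$ are bounded, and $u\le C\sqrt\phi$.
\end{lemma}

\begin{proof}
We may regard \eqref{main} as a linear equation with bounded coefficients. Comparison with exponentials then gives $u\le C_ke^{-k|x|}$ for $t\le1$ and every $k$. By the strong maximum principle, $\sup u(1,\cdot)<1$.

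Let $V$ solve $V'=-(V-A(V))$ with $V(0)=1/2$, so that $V(s)\le Ce^{-s}$. For $\beta\ge1$, the function $V(\lambda(\nu\cdot x-ct)-C)$ solves \eqref{main}. For $\beta<1$, it is a supersolution, with residual $(\beta-1)A'(V)V'\ge0$. It lies above $u$ at $t=1$ if $C$ is large, uniformly in $\nu$. This gives the first bound.

Taking $\nu=x/|x|$ gives the second bound for $u$, with any $\eps\le1$. If also $\eps\chi\le1/2$, the bound passes to $\phi$ through \eqref{phi}.

The derivative bounds follow from parabolic regularity and \eqref{phi}. Finally, for $t\ge1$, we have $u(t,x-\ell a)\ge u(t,x)-C\ell$. Inserting this in \eqref{phi} yields $\phi\ge u^2/C$.
\end{proof}

\end{document}
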